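# Point-like control of Hamiltonian transport: the optimal support and size of the control term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the invariant tori of a perturbed integrable Hamiltonian can be restored by a control term acting in one small ball instead of all along the tori. An open set of angles can carry such a control, for all small perturbations, if and only if every unperturbed orbit meets it. For analytic perturbations of size $\varepsilon$, a ball of radius $O(1/K)$ and a control of size $\varepsilon e^{-\sigma K}$ suffice, where $K$ is the lowest order of a nearby resonance. For linear and for quadratic integrable parts we prove matching lower bounds, for every frequency. We treat a forced pendulum and the $\mathbf E\times\mathbf B$ drift as examples.

---

Chaotic transport degrades the confinement of particles in plasmas and accelerators, and an actuator meant to stop it can seldom reach more than a small part of the device. One would therefore like to know how small the controlled region can be, and how weak the control.

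Ciraolo *et al.* [1], starting from the global control of Ref. [2], proposed adding to $H=h+\varepsilon V$ a term of order $\varepsilon^2$, cut off outside a neighbourhood of one torus. An exact formula for Diophantine frequencies followed [3], as did exact barriers for magnetic field lines [4], area-preserving maps [5] and the $\mathbf E\times\mathbf B$ drift [6]. These controls are localized only *across* the torus, and they act along its whole extent. Exponentially accurate normal forms [7,8] can lower the order $\varepsilon^2$, but their remainders are also spread over all the angles.

In this article we localize the control *along* the torus as well. We determine exactly which sets of angles can carry it, and we find its optimal radius and size. To our knowledge these results on the support are new.

The variables are $(A,\varphi)\in\mathbb R^l\times\mathbb T^l$, with $l\ge2$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The bracket is $\{F,F'\}=\partial_AF\cdot\partial_\varphi F'-\partial_\varphi F\cdot\partial_AF'$. For integer vectors $|k|=\sum|k_j|$. Other vectors, and balls, are measured in the maximum norm, and $|\cdot|_2$ is the Euclidean norm.

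A *control* is a real $C^\infty$ function. Its *angular support* is the projection of its support on $\mathbb T^l$. A Hamiltonian is *integrable* on an open set if a smooth canonical diffeomorphism from some $\Omega\times\mathbb T^l$ onto that set turns it into a function of the actions.

**Theorem 1.** *Let $h(A)$ be smooth near a compact set $G\subset\mathbb R^l$, and let $U\subset\mathbb T^l$ be open and nonempty. The following are equivalent, with norms taken on a fixed compact neighbourhood of $G\times\mathbb T^l$.*

*(i) Every orbit $\varphi+t\nabla h(A)$ with $A\in G$ meets $U$.*

*(ii) For every smooth $P$ that is small enough in $C^3$, there is a control $f$ with angular support in $U$ such that $h+P+f$ is integrable on an open set containing $G\times\mathbb T^l$.*

*When they hold, one can take $\|f\|_{C^1}\le C\|P\|_{C^3}$.*

Condition (i) is the analogue of the geometric control condition for waves [9]. There is no twist or Diophantine hypothesis: for a single non-resonant frequency, Liouville or not, $U$ may be any ball. The theorem also reaches beyond KAM theory. For $h=|A|_2^2/2$, a torus with a given rotation vector can be destroyed by perturbations that are arbitrarily small in $C^{2l-\delta}$, for any $\delta>0$ [10].

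For the quantitative result, let $G_r$ be the complex $r$-neighbourhood of a set $G\subset\mathbb R^l$, and let $N_r=(G_r\cap\mathbb R^l)\times\mathbb T^l$. We write $\|f\|_{m,r}$ for the $C^m$ norm in the variables $(A/r,\varphi)$.

**Theorem 2.** *Fix $0<\sigma<s$. There are positive constants $c,C,C_m$, depending only on $l,s,\sigma$ (and $m$), with the following property. Let $h$ and $V$ be real for real arguments and holomorphic on $G_r\times\{|\mathrm{Im}\,\varphi|<s\}$, with $|V|\le1$ there. Suppose that, for some $\gamma>0$ and some integer $K\ge1$,*

$$
\|\nabla^2h\|\le\frac{\gamma}{2r}\ \text{ on }G_r,\qquad
|k\cdot\nabla h|\ge\gamma|k|\ \text{ on }G\text{ for }0<|k|<K,\qquad
0<\varepsilon\le c\gamma r. \tag{1}
$$

*Then for every $\varphi_*\in\mathbb T^l$ there is a control $f$, with angular support in the ball $B(\varphi_*,C/K)$ and*

$$
\|f\|_{m,r}\le C_m\,\varepsilon e^{-\sigma K}\qquad(m\ge0), \tag{2}
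$$

*such that $h+\varepsilon V+f$ is integrable on an open set containing $N_{r/16}$. The tori are Lagrangian graphs over the angles.*

*If only a neighbourhood of one torus has to be integrable, the whole support of $f$ can be taken in a ball of radius $C/K$ in the variables $(A/r,\varphi)$.*

The natural choice of $K$ is the lowest order of a resonance within distance $\gamma$ of the frequency $\omega$,

$$
K(\omega,\gamma)=\min\{|k|:\ k\ne0,\ |k\cdot\omega|<\gamma|k|\}.
$$

For $h=\omega\cdot A$, which is the setting of Ref. [1], we take $G=\{0\}$, $r=1$ and $K=K(\omega,\varepsilon/c)$. For $h=|A|_2^2/2$, we take $G=\{A_0\}$, $r=16w$ and $K=K(A_0,32w)$. This makes the layer $|A-A_0|\le w$ integrable when $w$ exceeds a constant times $\sqrt\varepsilon$. The next theorem gives the corresponding lower bounds.

**Theorem 3.** *Fix $s>0$ and $\varepsilon>0$. All perturbations below satisfy $|V|\le1$ for $|\mathrm{Im}\,\varphi|<s$, and in (a) for complex $|A|<1$.*

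*(a) Let $h=\omega\cdot A$ and $K=K(\omega,\varepsilon/2l)$. There is an analytic $V$ with the following property. If $h+\varepsilon V+f$ has a compact invariant set in $|A|<1$ that projects onto $\mathbb T^l$, then the angular support of $f$ lies in no ball of radius less than $\pi/K$, and*

$$\|f\|_{1,1}\ge\varepsilon e^{-sK}/(16l).$$

*(b) Let $h=|A|_2^2/2$, $w\ge\sqrt\varepsilon$ and $K=K(A_0,w)$. Consider the controls that make $h+\varepsilon V$ integrable on an open set containing $|A-A_0|\le w$, with Lagrangian graphs as tori. For a suitable analytic $V$, none has angular support in a ball of radius less than $\pi/2K$. For another, all satisfy $\|f\|_{2,w}\ge c_l\,\varepsilon e^{-sK}$, where $c_l>0$ depends only on $l$.*

Thus Theorem 2 is optimal in the worst case over perturbations. The gaps are constant factors, including one in the second argument of $K(\omega,\gamma)$, and the replacement of $s$ by any $\sigma<s$.

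If $|k\cdot\omega|\ge\mathrm{const}\,|k|^{-\tau}$, then $K(\omega,\gamma)\ge\mathrm{const}\,\gamma^{-1/(\tau+1)}$, so the control is exponentially small and its radius is a power of $\varepsilon$. For $h=\omega\cdot A$ and $\tau=l-1$, Dirichlet's principle gives $K\asymp\varepsilon^{-1/l}$. The optimal radius is then of order $\varepsilon^{1/l}$, and the logarithm of the optimal size is of order $-\varepsilon^{-1/l}$.

The construction has three steps: a global control, an estimate of the time that orbits spend in the selected ball, and a transfer of the control into that ball. For Theorem 2 we rescale the actions by $r$ and the time by $1/\gamma$. This divides the Hamiltonian by $\gamma r$ and reduces us to $r=\gamma=1$, with $H=h+P$ and $|P|\le\eta=\varepsilon/(\gamma r)\le c$. By (1), $|k\cdot\nabla h|\ge|k|/2$ on all of $G_1$ for $0<|k|<K$. We put

$$
\delta=\tfrac14\min(1,s-\sigma),\qquad \mu=\eta\,e^{-(\sigma+\delta)K}.
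$$

The first step is a variant of the classical normal form [7]. We prove it because the usual smallness hypothesis contains an extra factor $K$, which would spoil the match with Theorem 3.

**Lemma 1.** *For small $c$ there is a real-analytic canonical map $\Phi_0$ on $G_{3/4}\times\{|\mathrm{Im}\,\theta|<\delta\}$ such that*

$$
H\circ\Phi_0=h_*(I)+R(I,\theta),\qquad |\Phi_0-\mathrm{id}|+|h_*-h|\le C\eta,\qquad |R|\le C\mu,
$$

*and $|k\cdot\nabla h_*|\ge|k|/4$ for $0<|k|<K$.*

*Proof.* Set $d_j=2^{-j}\delta$, $\eta_j=2^{-(2l+3)j}\eta$ and

$$
D_j=G_{1-\delta+d_j}\times\{|\mathrm{Im}\,\varphi|<s-\delta+d_j\}.
$$

Let $D_j'\subset D_j$ have the same actions and the strip $|\mathrm{Im}\,\varphi|<\delta+d_j$. Suppose that after $j$ transformations the Hamiltonian on $D_j$ is $h_j+P_j+R_j$, with $|P_j|\le\eta_j$ and $|\nabla h_j-\nabla h|\le1/4$. Initially the three terms are $h$, $P$ and $0$.

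Split $P_j=\bar P_j+P_j^<+P_j^>$ into its mean, its harmonics $0<|k|<K$, and the rest. Solve $\{h_j,W_j\}=P_j^<$ by dividing each Fourier coefficient by $ik\cdot\nabla h_j$. These divisors have modulus at least $1/4$. Hence $P_j^<$ and $W_j$ are bounded by $Cd_j^{-l}\eta_j$ on $D_j$ with both widths reduced by $d_j/8$.

By Cauchy's estimates, for small $c$ the flow $Y_j^t$ of $W_j$, $0\le t\le1$, moves points of $D_{j+1}$ by at most $Cd_j^{-l-1}\eta_j\le d_j/4$. Composing with $Y_j^1$ gives

$$
h_{j+1}=h_j+\bar P_j,\qquad
P_{j+1}=\int_0^1\{W_j,\bar P_j+tP_j^<\}\circ Y_j^t\,dt,\qquad
R_{j+1}=(R_j+P_j^>)\circ Y_j^1 .
$$

For small $c$ we have $|P_{j+1}|\le Cd_j^{-2l-2}\eta_j^2\le\eta_{j+1}$ and $\sum_j|\nabla\bar P_j|\le C\sum_j\eta_j/d_j\le1/4$. This closes the induction.

On $D_j'$, since $s-3\delta\ge\sigma+\delta$,

$$
|P_j^>|\le\eta_j\sum_{|k|\ge K}e^{-(s-2\delta)|k|}\le C\eta_je^{-(\sigma+\delta)K}.
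$$

As $Y_j^1$ maps $D_{j+1}'$ into $D_j'$, we get $|R_j|\le C\mu$ on $D_j'$ for all $j$. Finally, $Y_j^1-\mathrm{id}$ and its first derivatives are bounded by $Cd_j^{-l-2}\eta_j$. These bounds have sum at most $C\eta$, so the compositions $Y_0^1\circ\dots\circ Y_j^1$ converge to the required map. ∎

Subtracting $R\circ\Phi_0^{-1}$ from $H$ is already a global control. The second step shows that every orbit of $h_*$ spends enough time in a small ball for this control to be applied there. Estimates of the first hitting time are known [11]. We need the time of residence.

**Lemma 2.** *Let $T=16\pi$ and $L=26\,l^{3/2}$. If $|k\cdot\omega|\ge1/4$ for $0<|k|<K$, then during any time interval of length $T$ each orbit $\theta+t\omega$ spends a time at least $(2K)^{-l}$ in every ball of radius $L/K$.*

*Proof.* For $K\le2l$ the ball is the whole torus. Otherwise let $n=\lfloor(K-1)/l\rfloor$, so that $n\ge2$ and $n\ge K/2l$, and centre the ball at $0$.

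We use the Montgomery–Vaughan inequality [12]: if the real numbers $\lambda_j$ are at mutual distances at least $d$, then $\int_0^T|\sum c_je^{i\lambda_jt}|^2dt$ lies between $(T-2\pi/d)\sum|c_j|^2$ and $(T+2\pi/d)\sum|c_j|^2$.

For $k\in\{0,\dots,n\}^l$ the numbers $k\cdot\omega$ are at mutual distances at least $1/4$. So every trigonometric polynomial $Q$ with frequencies in this cube satisfies

$$
8\pi\|Q\|^2\le\int_0^T|Q(\theta+t\omega)|^2dt\le24\pi\|Q\|^2, \tag{3}
$$

where $\|Q\|$ is the $\ell^2$ norm of its coefficients.

Choose the coefficients $\prod_j\sin(\pi k_j/n)$. Then $\|Q\|^2=(n/2)^l$ and $\sup|Q|^2\le(2n)^l\|Q\|^2$. The polynomials $Q_j=(1-e^{i\theta_j})Q$ have frequencies in the same cube, and

$$\|Q_j\|=2\sin(\pi/2n)\|Q\|\le(\pi/n)\|Q\|.$$

Outside the ball of radius $\rho=13\sqrt l/n\le L/K$ we have $\sum_j|Q_j|^2\ge(2\rho/\pi)^2|Q|^2$. Applying (3) to each $Q_j$, the times spent outside this ball contribute at most

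$$
\Big(\frac{\pi}{2\rho}\Big)^2\,24\pi l\,\Big(\frac\pi n\Big)^2\|Q\|^2=\frac{6\pi^5}{169}\|Q\|^2<4\pi\|Q\|^2
$$

to the integral of $|Q|^2$. The times spent inside contribute at least $4\pi\|Q\|^2$, so they have measure at least $4\pi(2n)^{-l}$. ∎

The third step uses no Fourier series and has no small divisors. It combines Moser's homotopy method [13] with integration along non-trapped orbits, as in Ref. [14]. A damping weight that vanishes outside a given set is also used for Hamilton–Jacobi equations in Ref. [15], and localized changes of an integrable Hamiltonian are used to prescribe Poincaré maps in Ref. [16].

Let $H_u=h_*+uR$, $0\le u\le1$, be smooth, with flow $X_u^t$. Let $a\ge0$ be a smooth weight and put

$$
\alpha_u(t,z)=\int_0^ta(X_u^{-t'}z)\,dt' .
$$

Assume that on an open set $\mathcal O$ the backward orbits exist up to time $T$ and

$$
\alpha_u(T,z)\ge1\qquad(z\in\mathcal O,\ 0\le u\le1). \tag{4}
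$$

Fix a smooth function $\vartheta$ with $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. Define

$$
S_u(z)=\int_0^T\vartheta(\alpha_u(t,z))\,R(X_u^{-t}z)\,dt,\qquad
g_u(z)=a(z)\int_0^T\vartheta'(\alpha_u(t,z))\,R(X_u^{-t}z)\,dt. \tag{5}
$$

The factor $a(z)$ confines $g_u$ to the support of the weight.

**Lemma 3.** *Let $\Psi_u$ be the flow, from $0$ to $u$, of the $u$-dependent Hamiltonian $S_u$. At all points whose $\Psi_u$-trajectory stays in $\mathcal O$,*

$$
F:=h_*-(h_*+R)\circ\Psi_1=\int_0^1g_u\circ\Psi_u\,du. \tag{6}
$$

*Proof.* A change of integration variable gives

$$
S_u(X_u^\tau z)=\int_{\tau-T}^\tau\vartheta\Big(\int_v^\tau a(X_u^{v'}z)\,dv'\Big)R(X_u^vz)\,dv .
$$

Differentiate at $\tau=0$. The upper limit gives $R(z)$, the lower limit gives zero by (4), and the integrand gives $g_u(z)$. Thus $\{H_u,S_u\}=R+g_u$, and

$$
\frac d{du}(H_u\circ\Psi_u)=(R+\{S_u,H_u\})\circ\Psi_u=-g_u\circ\Psi_u .
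$$

Integrating in $u$ gives (6). ∎

*Proof of Theorem 2.* Let $\Phi_0^\varphi$ be the angular component of $\Phi_0$. Choose $0\le b\le1$ equal to $1$ on $B(\varphi_*,3L/K)$ and supported in $B(\varphi_*,4L/K)$, with $\|b\|_{C^m}\le C_mK^m$. Take

$$a=(2K)^l\,b\circ\Phi_0^\varphi .$$

We first check (4). On $N_{5/8}$, Cauchy's estimates give $\|R\|_{C^m}\le C_m\mu$ and $\|\Phi_0-\mathrm{id}\|_{C^m}\le C_m\eta$. They also bound all derivatives of $h_*$ of order at least two. For each $I$, the map $\Phi_0^\varphi(I,\cdot)$ is therefore a diffeomorphism of $\mathbb T^l$ with Lipschitz constant at most $2$. The preimage of $B(\varphi_*,2L/K)$ then contains a ball of radius $L/K$, to which Lemma 2 applies with $\omega=\nabla h_*(I)$.

For $|t|\le T$, an orbit of $H_u$ starting in $N_{1/2}$ stays within $C\mu$ of the corresponding orbit of $h_*$. Moreover $K\mu\le C\eta$. So for small $c$ the orbit of $H_u$ lies in $\{b\circ\Phi_0^\varphi=1\}$ during the times supplied by Lemma 2. This proves (4) with $\mathcal O=N_{1/2}$.

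We next estimate (5). The variational equations involve only derivatives of $H_u$ of order at least two. Hence the derivatives of $X_u^t$ with respect to the initial point are bounded by constants $C_m$ for $|t|\le T$, however large $\nabla h_*$ is. It follows that

$$
\|S_u\|_{C^m}+\|g_u\|_{C^m}\le C_mK^{(m+1)(l+1)}\mu\le C_m\eta e^{-\sigma K}. \tag{7}
$$

The last inequality holds because $e^{-\delta K}$ absorbs any power of $K$. For small $c$, the maps $\Psi_u$ send $N_{3/8}$ into $N_{1/2}$. By Gronwall's lemma and (6), $\Psi_u-\mathrm{id}$ and $F$ obey bounds of the form (7).

The canonical map $\Phi=\Phi_0\circ\Psi_1$ is $C\eta$-close to the identity in $C^1$. It therefore embeds $N_{1/4}$, maps $N_{1/8}$ onto a set containing $N_{1/16}$, and sends the tori $I=\mathrm{const}$ to Lagrangian graphs. Let $\chi(I)$ be a mollified characteristic function, equal to $1$ on $N_{1/8}$ and supported in $N_{3/16}$. The control is

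$$
f=(\chi F)\circ\Phi^{-1}, \tag{8}
$$

extended by zero. By (6), $(H+f)\circ\Phi=h_*$ on $N_{1/8}$. Undoing the rescaling turns (7) into (2).

If $F(z)\ne0$, then $a(\Psi_uz)\ne0$ for some $u$. The angle of $\Phi(z)$ then lies within $4L/K+C\eta e^{-\sigma K}\le5L/K$ of $\varphi_*$, for small $c$. This is the required bound on the angular support.

For a single torus $I=I_0\in G$, take $\chi$ equal to $1$ near $I_0$ and supported in $|I-I_0|\le1/(8K)$. Its derivatives cost powers of $K$, which are absorbed as in (7). Since $(I,\varphi)$ are bi-Lipschitz coordinates, the support of $f$ then has diameter at most $C/K$. ∎

Two features of the construction are useful in practice.

First, one torus can be created by a *potential*. Write the torus as $A=A_*(\varphi)$ and set $f_0(\varphi)=f(A_*(\varphi),\varphi)$. This function is supported in $B(\varphi_*,C/K)$ and satisfies (2). The Hamiltonian $H+f_0$ is constant on the Lagrangian graph, which is therefore invariant. With $f_0$ we do not claim that the motion on the graph is quasi-periodic.

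Second, the construction respects periodic forcing. Suppose that one angle is the time $t$, with conjugate action $E$, and that $H-E$ does not depend on $E$. Then $W_j$, $S_u$ and $F$ do not depend on $E$ either, and no cut-off in $E$ is needed. All transformations preserve $t$, so $f$ is an ordinary time-periodic control.

*Proof of Theorem 1.* Assume (i). Orbits of linear flows are recurrent, so every backward half-orbit meets $U$. By compactness there are $T>0$ and a smooth $a\ge0$, compactly supported in $U$, such that

$$
\int_0^Ta(\varphi-t\nabla h(A))\,dt\ge2\qquad\text{on }G\times\mathbb T^l .
$$

For small $P$, condition (4) then holds on a fixed neighbourhood of $G\times\mathbb T^l$, with $h_*=h$ and $R=P$. The flows $X_u^t$, $|t|\le T$, are bounded in $C^2$, so

$$\|S_u\|_{C^2}+\|g_u\|_{C^1}\le C\|P\|_{C^3}.$$

Thus $\Psi_u$ is $C^1$-close to the identity. Formula (8), with $\Phi=\Psi_1$ and a fixed cut-off $\chi$, gives (ii) and the bound on $f$.

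Conversely, suppose that the orbit $\varphi_1+t\omega$, with $\omega=\nabla h(A_0)$ and $A_0\in G$, misses $U$. It is not dense, so $k\cdot\omega=0$ for some $k\ne0$. Put $\psi=k\cdot(\varphi-\varphi_1)$ and

$$
P=\tfrac12p_1\,[k\cdot(A-A_0)]^2+p_2\cos\psi .
$$

Then $(A_0,\varphi_1+t\omega)$ is an orbit of $h+P$. Along it, a variation $\xi$ of $\psi$ obeys

$$
\ddot\xi=p_2\big(k\cdot\nabla^2h(A_0)k+p_1|k|_2^4\big)\,\xi . \tag{9}
$$

The coefficient can be made positive with $p_1,p_2$ arbitrarily small. A control with angular support in $U$ vanishes near every point of this orbit, so the exponential instability persists. In an integrable region, however, variations grow at most linearly. Hence (ii) fails. ∎

The lower bounds come from a single resonant harmonic. The example in (a) is of the type used for stability times in Ref. [8].

*Proof of Theorem 3.* (a) Let $k$ attain the minimum defining $K$, let $\operatorname{sgn}k$ be its vector of signs, and put $\psi=k\cdot\varphi$. The vector $\omega'=\omega-(k\cdot\omega/K)\operatorname{sgn}k$ satisfies $k\cdot\omega'=0$ and $|\omega'-\omega|<\varepsilon/2l$. Take

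$$
\varepsilon V=(\omega'-\omega)\cdot A+\lambda\cos\psi,\qquad\lambda=\tfrac12\varepsilon e^{-sK}.
$$

Then $|V|\le1$, and the controlled motion obeys

$$
\dot\psi=k\cdot\partial_Af,\qquad\dot A=\lambda k\sin\psi-\partial_\varphi f .
$$

A ball of radius less than $\pi/K$ misses an open arc of values of $\psi$. Suppose it contains the angular support. Choose a point of the invariant set with $\psi$ in this arc and $\sin\psi\ne0$. On its orbit $\psi$ is constant and $A$ drifts at a constant nonzero velocity, a contradiction.

Next suppose that $\nu=\|f\|_{1,1}\le\lambda/8l$, and start on the invariant set at $\psi=\pi/2$. For a time $\pi/(3K\nu)$ we have $\sin\psi\ge1/2$. During this time $\operatorname{sgn}k\cdot A$ increases at a rate at least $\lambda K/2-l\nu\ge\lambda K/4$. Its total increase is at least $\pi\lambda/(12\nu)>2l$, which is impossible in $|A|<1$.

(b) Choose $k$ in the same way, and $A'$ with $k\cdot A'=0$ and $|A'-A_0|<w$. For $V=e^{-2sK}\cos2\psi$, the orbits with $A=A'$ and $\psi=0$ or $\psi=\pi$ are exponentially unstable, as in (9). The angular support must therefore meet both $\{\psi=0\}$ and $\{\psi=\pi\}$. No ball of radius less than $\pi/2K$ does so.

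For the size, take $V=e^{-sK}\cos\psi$ and $\lambda=\varepsilon e^{-sK}$. Substitute $A=A'+\sqrt\lambda\,q$ and rescale the time. Up to a constant, the controlled Hamiltonian becomes

$$
\mathcal H=\lambda^{-1/2}A'\cdot q+\tfrac12|q|_2^2+\cos\psi+f/\lambda .
$$

Since $\sqrt\lambda\le w$, the first two derivatives of $f/\lambda$ have Euclidean operator norms at most $\nu=C_l\|f\|_{2,w}/\lambda$, with $C_l$ depending only on $l$.

Put $\kappa=|k|_2\ge1$, $\hat k=k/\kappa$ and $p=\hat k\cdot q$. In the time $\kappa t$, the pair $(\psi,p)$ obeys $\psi'=p$, $p'=\sin\psi$, with errors at most $\nu$. Suppose that $\nu$ is below a small absolute constant, itself at most $1/8$. By Gronwall's lemma, an orbit starting at $q=0$, $\psi=\pi$ satisfies $|\psi-\pi|\le\pi/3$ for $0\le t\le9/\kappa$.

This orbit lies on an invariant Lagrangian graph. The symmetric slope matrix $\Sigma$ of the graph obeys

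$$
\dot\Sigma=-\Sigma\mathcal H_{qq}\Sigma-\Sigma\mathcal H_{q\varphi}-\mathcal H_{\varphi q}\Sigma-\mathcal H_{\varphi\varphi}.
$$

For $y=\hat k\cdot\Sigma\hat k$ and $\beta=\kappa/\sqrt2$ we obtain

$$
\dot y\le-(1-\nu)|\Sigma\hat k|_2^2+2\nu|\Sigma\hat k|_2-\tfrac12\kappa^2+\nu\le-\tfrac12(y^2+\beta^2).
$$

Thus $\arctan(y/\beta)$ decreases by at least $9/(2\sqrt2)>\pi$ on this time interval, which is impossible. So $\nu$ exceeds an absolute constant, as claimed. ∎

As a first example we take the forced pendulum studied in Ref. [1],

$$
H=E+\tfrac12p^2+\varepsilon[\cos x+\cos(x-t)],
$$

whose unperturbed frequency is $(p,1)$. Let $U$ consist of all $(x,t)$ with $x$ in a fixed short interval. Every orbit with $p\ne0$ meets $U$. By Theorem 1, for small $\varepsilon$ a control acting on this interval alone restores integrability on any prescribed compact range of nonzero momenta. This range may include the primary resonance $p=1$.

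Near $p=\omega=(3-\sqrt5)/2$ the control can also be confined in time. Here $|k_1\omega+k_2|\ge\mathrm{const}/|k|$. Condition (1) holds with $\gamma=2r$ a large multiple of $\sqrt\varepsilon$ and with $K\asymp\varepsilon^{-1/4}$. Theorem 2 gives a control supported in a square of side $O(\varepsilon^{1/4})$ in $(x,t)$, of size $O(e^{-\mathrm{const}\,\varepsilon^{-1/4}})$. It fills a layer of width of order $\sqrt\varepsilon$ with invariant tori. KAM theory provides a Cantor family of tori in this layer, and the control removes all the islands and chaotic zones between them.

Our second example is the $\mathbf E\times\mathbf B$ drift, $H=E+\varepsilon V(x,y,t)$, where $x$ and $y$ are conjugate. We assume that $V$ is real-analytic and $2\pi$-periodic in $t$ with zero time average, as is the turbulent potential of Ref. [1] after a change of time unit. The frequency of $E$ alone is resonant, so we average first.

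Let $\Gamma V$ be the time primitive of $V$ with zero mean. The transformation generated by $\varepsilon\Gamma V$, followed by one of order $\varepsilon^2$ that removes the time dependence at that order, brings $H$ to

$$
E+\varepsilon^2Z(x,y)+O(\varepsilon^3),\qquad Z=\frac1{4\pi}\int_0^{2\pi}\{\Gamma V,V\}\,dt .
$$

Consider a compact annulus filled with regular closed level curves of $Z$. In analytic action-angle variables $(J,\theta)$ we have $Z=z(J)$, with $0<z_0\le|z'|\le z_1$. Choose $r$ and $s$ independent of $\varepsilon$, so small that these variables extend holomorphically and $r\sup|z''|\le z_0/2$. Set

$$
h=E+\varepsilon^2z(J),\qquad\gamma=z_0\varepsilon^2,\qquad K=\lfloor1/(2z_1\varepsilon^2)\rfloor .
$$

For $0<|k|<K$ the divisor is $k_0+\varepsilon^2z'k_1$. Its modulus is at least $\gamma|k|$ if $k_0=0$, and at least $1/2\ge\gamma K$ otherwise. The perturbation is $O(\varepsilon^3)$, hence below $c\gamma r$ for small $\varepsilon$, and Theorem 2 applies.

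Each curve of the annulus is thus deformed into an exact time-periodic barrier by one control potential of size $O(e^{-\mathrm{const}/\varepsilon^2})$. For a single barrier, the potential can be supported in a spot of radius $O(\varepsilon^2)$ and switched on for a fraction $O(\varepsilon^2)$ of each period. No shear condition $z''\ne0$ is needed. By comparison, the barrier of Ref. [6] exists for every $\varepsilon$ and at a prescribed position, but its control is of order $\varepsilon^2$ and acts along the whole barrier throughout the period.

In summary, a control can restore integrability from any open set of angles that all the unperturbed orbits visit, and from no other. In the analytic case the lowest nearby resonance fixes both the radius of the support and the exponential size of the control. The results are perturbative and we have not evaluated their constants, so they make no claim about the finite amplitudes simulated in Ref. [1]. Computing the control still requires the Hamiltonian in a neighbourhood of the whole torus, although the control acts on only a small part of it.

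---

[1] G. Ciraolo, C. Chandre, R. Lima, M. Vittot, M. Pettini and Ph. Ghendrih, *Tailoring phase space: a way to control Hamiltonian transport*, arXiv:nlin/0405010.

[2] M. Vittot, J. Phys. A **37**, 6337 (2004).

[3] M. Vittot, C. Chandre, G. Ciraolo and R. Lima, *Localised control for non-resonant Hamiltonian systems*, arXiv:nlin/0405056.

[4] C. Chandre *et al.*, *Control of stochasticity in magnetic field lines*, arXiv:nlin/0504033.

[5] C. Chandre, M. Vittot and G. Ciraolo, *Local control of area-preserving maps*, arXiv:0809.0239.

[6] N. Tronko, M. Vittot, C. Chandre, Ph. Ghendrih and G. Ciraolo, *Barriers for the reduction of transport due to the E×B drift in magnetized plasmas*, arXiv:0901.2848.

[7] J. Pöschel, Math. Z. **213**, 187 (1993).

[8] A. Bounemoura, *Optimal stability and instability for near-linear Hamiltonians*, arXiv:1105.3550.

[9] C. Bardos, G. Lebeau and J. Rauch, SIAM J. Control Optim. **30**, 1024 (1992).

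[10] C.-Q. Cheng and L. Wang, Geom. Funct. Anal. **23**, 848 (2013).

[11] M. Berti, L. Biasco and Ph. Bolle, *Drift in phase space: a new variational mechanism with optimal diffusion time*, arXiv:math/0205307.

[12] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[13] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[14] J. J. Duistermaat and L. Hörmander, Acta Math. **128**, 183 (1972).

[15] M. Zavidovique, Anal. PDE **15**, 1287 (2022).

[16] D. Burago, D. Chen and S. Ivanov, *Flexibility of sections of nearly integrable Hamiltonian systems*, arXiv:2009.11651.
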